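\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf On Relative Neutrino Radii in Higher Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study flavor differences of forward neutrino amplitudes at leading order in
$1/M_W^2$ and to all orders in the couplings of the standard model. It is shown
that the spin-averaged difference defines a relative charge radius that is
independent of the gauge and is the same for every target. This radius,
previously given to two loops, is obtained to three loops with its full
dependence on lepton masses and on hadronic vacuum polarization. Its leptonic
four-loop term is also found. The relative electroweak radius of Fujikawa and
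Shrock, measured with positive-helicity electrons, differs from it by a term
due to the axial anomaly, which we calculate to three loops. This term reverses
the sign of the two-loop correction and supplies about 7\% of the difference
between the unpolarized $\nu_\mu e$ and $\nu_\tau e$ forward cross sections.
\end{abstract}

\section{Introduction}

A massless neutrino $\nu_j$ couples to the photon through a single form factor,
\beq
\langle \nu_j(k')|J_\alpha|\nu_j(k)\rangle
= e\,\bar u(k')\gamma_\alpha(1-\gamma_5)F_1(q^2)_j\,u(k)\ ,\qquad q=k-k'\ .
\eeq
The slope $6F_1'(0)_j$, known as the charge radius (squared), depends on the
gauge in the standard model (SM) \cite{old}. A gauge-independent
redefinition by the pinch technique was proposed in Refs.~\cite{pt}. Fujikawa
and Shrock \cite{fs} worked instead with S-matrix elements. They subtracted the
forward amplitudes for $\nu_\mu$ and $\nu_\tau$ on a massless right-handed
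electron and obtained, at one loop, a \emph{relative electroweak radius} with
leading term
\beq
\frac{G_F}{2\sqrt2\,\pi^2}\,L_{\mu\tau}\ ,\qquad
L_{jk}\equiv\ln\frac{m_k^2}{m_j^2}\ .
\label{fsresult}
\eeq
Here $m_j$ is the pole mass of the charged lepton $\ell_j$. The logarithm had
appeared earlier in Ref.~\cite{sehgal}.

The most accurate result known to us is due to Hill and Tomalak \cite{ht} (see
also \cite{tmpp}). They define the radius by the vector coupling of the target
and find that $L_{jk}$ is multiplied by $1+3\alpha(\mu)/4\pi$ at two loops,
with the scale $\mu$ undetermined at that order. They also observe that the
running of the couplings is proportional to the target charge, checking this
through three-boson exchange. In these papers and in the recent analysis
\cite{ctz}, the axial coupling receives no flavor-dependent loop correction.

In this paper we extend these results in three ways. We show to all orders that
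the spin-averaged flavor difference measures one number $\rho_{jk}$, equal to
$L_{jk}$ in lowest order, on any target, elementary or composite. We calculate
the three-loop term of $\rho_{jk}$ and the leptonic part of its four-loop term.
We then carry the radius of Ref.~\cite{fs} to three loops for a massive
electron, and find that it departs from $\rho_{\mu\tau}$ at two loops. These
statements hold at \emph{leading power}, that is, up to relative corrections of
order $m^2/M_W^2$, where $m$ is a lepton mass or another low-energy scale of the
reaction. The one-loop power corrections are given in Section~6. We write
$a=\alpha/\pi$, with $\alpha=e^2/4\pi$ defined in the Thomson limit.

\section{Forward Neutrino Scattering}

Consider the elastic reaction
\beq
\nu_j(k)+T(p)\to\nu_j(k')+T(p')\ ,
\eeq
where $T$ is a massive state that is stable under the strong and
electromagnetic interactions, such as an electron, a nucleon or a nucleus. We
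let $q\to0$ with all masses fixed. Soft-photon divergences are regulated
dimensionally.

Integrate out the particles at the electroweak scale. The coefficients of the
resulting operators are fixed by on-shell amplitudes and are gauge-independent.
At leading power they are evaluated with vanishing lepton Yukawa couplings, so
they respect the $U(3)$ symmetry that rotates the three left-handed lepton
doublets. The bilinear $\bar\nu_j\gamma^\alpha P_L\nu_k$, with
$P_L=(1-\gamma_5)/2$, consists of a singlet and an octet. Apart from the neutrino
current itself, the only octet current of dimension three is that of the
left-handed charged leptons. Hence the dimension-six interaction with two
neutrino fields has, to all orders, the form
\beq
{\cal L}=-2\sqrt2\,G_F\Bigl[\sum_{j,k}(\bar\nu_j\gamma^\alpha P_L\nu_k)
(\bar\ell_k\gamma_\alpha P_L\ell_j)
+\sum_j(\bar\nu_j\gamma^\alpha P_L\nu_j)\,N_\alpha\Bigr]\ ,
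\label{leff}
\eeq
which is the form used in \cite{ht}. The operator $N_\alpha$ contains quark and
lepton currents and $\partial^\beta F_{\beta\alpha}$, and does not depend on
$j$. The terms with $j\ne k$ govern muon decay, so $G_F$ is the measured Fermi
constant, with no further short-distance correction.

The difference of two amplitudes is therefore
\beq
{\cal M}_j-{\cal M}_k=-\sqrt2\,G_F\,\bar u(k')\gamma_\alpha P_Lu(k)\,
\langle T(p')|V^\alpha-A^\alpha|T(p)\rangle\ ,
\label{diff}
\eeq
where
\beq
V^\alpha=\bar\ell_j\gamma^\alpha\ell_j-\bar\ell_k\gamma^\alpha\ell_k\ ,\qquad
A^\alpha=\bar\ell_j\gamma^\alpha\gamma_5\ell_j
-\bar\ell_k\gamma^\alpha\gamma_5\ell_k\ .
\eeq
The matrix element is taken in QED plus QCD. Both currents are gauge-invariant
flavor nonsinglets and are finite when normalized by their Ward identities. The
axial anomaly cancels between the two flavors, and so does the mixing of a
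vector current with $\partial^\beta F_{\beta\alpha}$ \cite{cmw}.

\section{Method Using a Conserved Flavor Current}

The current $V^\alpha$ is conserved. Let $n_T$ be the corresponding quantum
number of the target, the difference of its two lepton numbers, and let $eQ_T$
be its electric charge. We shall show that
\beq
\lim_{q\to0}\langle T(p')|V^\alpha|T(p)\rangle
=2p^\alpha\Bigl(n_T+\frac a3\,\rho_{jk}\,Q_T\Bigr)\ ,
\label{universal}
\eeq
with $\rho_{jk}$ independent of $T$, to all orders in $\alpha$ and without
expanding in the strong coupling.

Let $\Pi(q^2)$ be the one-photon-irreducible correlator of two electromagnetic
currents, normalized so that a lepton contributes
$\ln(\Lambda^2/m^2)/12\pi^2$ to $\Pi(0)$. Let $\Pi_j$ be the part in which the
first current is $-\bar\ell_j\gamma^\alpha\ell_j$ and the second is the full
current. Separating the graphs that have a single photon in the $q$ channel
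gives the exact relation
\beq
\langle T|V^\alpha|T\rangle=\Gamma_V^\alpha(q)
+\frac{e_0^2\,[\Pi_j(q^2)-\Pi_k(q^2)]}{1+e_0^2\,\Pi(q^2)}\,\Gamma_J^\alpha(q)\ .
\label{split}
\eeq
Here $e_0$ is the bare charge, and $\Gamma_V$ and $\Gamma_J$ are the
one-photon-irreducible vertices of $V$ and of the electromagnetic current. The
reducible graphs are transverse by themselves. The Ward identities therefore
apply to the irreducible vertices and give
\beq
\Gamma_V^\alpha\to2p^\alpha n_T\ ,\qquad \Gamma_J^\alpha\to2p^\alpha Q_T\ ,
\label{ward}
\eeq
provided that exchanges of several soft photons leave nothing behind as
$q\to0$.

To establish this last point, couple a background field $X_\alpha$ to
$V^\alpha$. The theory is invariant under independent gauge transformations of
$X$ and of the photon field. Remove all momenta above a scale that lies below
$m_e$ and below the excitation energies of $T$. What remains is a local theory
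of photons and a heavy target field. By the two gauge invariances, a term linear
in $X$ is of one of three kinds:
\begin{itemize}
\item[(i)] the minimal coupling $n_TX_\alpha$ in the covariant derivative of
the target;
\item[(ii)] the kinetic mixing $X_{\alpha\beta}F^{\alpha\beta}$ of the two field
strengths;
\item[(iii)] an operator of dimension greater than four.
\end{itemize}
Soft loop integrals contain no scale other than $q$. A graph with a vertex of
dimension greater than four, with or without $X$, thus vanishes as a positive
power of $q$ times logarithms. The term (ii) occurs only in the reducible part
of (\ref{split}). The minimal coupling (i) is corrected only by the eikonal
factor, which depends on the change of the target velocity and tends to one as
$q\to0$. The same reasoning applies to $\Gamma_J$. This proves (\ref{ward}).

Since $e^2=e_0^2/[1+e_0^2\Pi(0)]$, we obtain (\ref{universal}) with
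\beq
\frac a3\,\rho_{jk}=e^2\,[\Pi_j(0)-\Pi_k(0)]\ .
\label{rhodef}
\eeq
The mechanism is the one by which kinetic mixing shifts charges \cite{holdom}.
The limit $q\to0$ is essential. At finite $q$, three-photon exchange adds a term
proportional to $Q_T^3$, which was evaluated for nuclei in \cite{plestid}.

In the rest frame of $T$ the forward matrix element of $A^0$ vanishes by parity,
and that of $A^i$ has zero trace over spin states by rotational invariance. The
spin average of (\ref{diff}) is thus given entirely by (\ref{universal}). The
term $n_T$ is the usual charged-current amplitude. The remainder is proportional
to the target charge, as the effect of a charge radius must be. With the sign and
normalization of (\ref{fsresult}), we define the \emph{relative charge radius}
\beq
\Delta\langle r^2\rangle_{jk}=\frac{G_F}{2\sqrt2\,\pi^2}\,\rho_{jk}\ .
\label{radius}
\eeq
(The radii of \cite{tmpp} are $-2$ times ours.) No diagrams have been
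rearranged in arriving at this definition.

A second form of (\ref{rhodef}) will be useful. The quantity
$\Delta\alpha_j(Q^2)=e^2[\Pi_j(0)-\Pi_j(-Q^2)]$ is the share of $\ell_j$ in the
running of $\alpha$. Only the masses distinguish the flavors, so
$\Pi_j-\Pi_k$ falls like $m^2/Q^2$ times logarithms in each order. Hence
\beq
\frac a3\,\rho_{jk}=\lim_{Q^2\to\infty}
[\Delta\alpha_j(Q^2)-\Delta\alpha_k(Q^2)]\ .
\label{sumrule}
\eeq

\section{Relative Charge Radii}

Consider first the graphs with a single fermion loop. Their asymptotic forms
through three loops are collected in eqs.~(5)--(7) of \cite{stein}:
\beq
\Delta\alpha_j\to\frac a3\Bigl(1+\frac34a-\frac3{32}a^2\Bigr)
\ln\frac{Q^2}{m_j^2}+\hbox{const}\ .
\label{quenched}
\eeq
Three-loop graphs with the two currents on different loops vanish by Furry's
theorem. The remaining ones are two-loop graphs whose internal photon
propagator is multiplied by $d(Q^2)=1+(a/3)P(Q^2)$, where
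\beq
P(Q^2)=\sum_{i=e,\mu,\tau}p\Bigl(\frac{Q^2}{m_i^2}\Bigr)
+Q^2\!\int\frac{ds\,R(s)}{s(s+Q^2)}\ ,\qquad
p(z)=6\int_0^1dx\,y\ln(1+yz)\ .
\label{pdef}
\eeq
Here $y=x(1-x)$, and $R(s)$ is the usual ratio for $e^+e^-\to$ hadrons.

We need the two-loop contribution to $e^2\Pi_j(0)$ for arbitrary $d(Q^2)$. It is
the coefficient of $F^2/4$, with $F^2=F_{\alpha\beta}F^{\alpha\beta}$, in the
Euclidean effective Lagrangian for a constant field. It is obtained by closing
the photon line on the one-loop polarization tensor in that field. After
averaging over the direction of the photon momentum, the term of order $F^2$ in
this tensor is transverse, with scalar coefficient
\beq
\Pi_F=-\frac{a\,F^2}{6Q^4}\,h\Bigl(\frac{Q^2}{m_j^2}\Bigr)\ ,\qquad
h(z)=\frac{3-2\beta^2+3\beta^4}{4}
-\frac{3(1+\beta^2)(1-\beta^2)^2}{8\beta}\ln\frac{1+\beta}{1-\beta}\ ,
\label{hdef}
\eeq
where $\beta=\sqrt{z/(z+4)}$. This is the gluon-condensate coefficient of the
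heavy-quark vector correlator \cite{svz}, with $g_s^2G^2/2$ replaced by
$e^2F^2$. Closing the line on the three transverse polarizations gives
\beq
\frac32\int\frac{d^4Q}{(2\pi)^4}\,e^2\,\Pi_F\,d
=-\frac{F^2}4\,\frac{a^2}4\int\frac{dQ^2}{Q^2}\,h\,d\ .
\label{closing}
\eeq
We must also express the one-loop term $(a/3)\ln(\Lambda^2/m_{0j}^2)$ through the
pole mass $m_j=m_{0j}+\delta m_j$. This adds $(2a/3)\,\delta m_j/m_j$, where
\cite{neubert}
\beq
\frac{\delta m_j}{m_j}=\frac{3a}4\int\frac{dQ^2}{Q^2}\,
g\Bigl(\frac{Q^2}{m_j^2}\Bigr)\,d\ ,\qquad
g(z)=\frac z3\Bigl[\frac z2+\Bigl(1-\frac z2\Bigr)\sqrt{1+\frac4z}\,\Bigr]\ .
\label{gdef}
\eeq
An ultraviolet cutoff common to both flavors is understood in $d$. The two
pieces add up to $(a^2/4)\int(dQ^2/Q^2)\,w\,d$, with
\beq
w(z)=2g(z)-h(z)\ ,\qquad w(0)=0\ ,\qquad w(z)\to1+\frac4{3z}\quad(z\to\infty)\ .
\eeq
The cutoff can be removed in the flavor difference. For $d=1$ we use Frullani's
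formula,
\beq
\int_0^\infty\frac{dQ^2}{Q^2}\Bigl[\phi\Bigl(\frac{Q^2}{m_j^2}\Bigr)
-\phi\Bigl(\frac{Q^2}{m_k^2}\Bigr)\Bigr]=[\phi(\infty)-\phi(0)]\,L_{jk}\ ,
\label{frullani}
\eeq
and recover the two-loop term of (\ref{quenched}). The next term in $d$
completes the three-loop coefficient:
\begin{align}
\rho_{jk}&=\Bigl(1+\frac34a\Bigr)L_{jk}+c^{(3)}_{jk}a^2+c^{(4)}_{jk}a^3+\ldots\ ,
\label{rho}\\
c^{(3)}_{jk}&=-\frac3{32}L_{jk}+\frac14\int_0^\infty\frac{dQ^2}{Q^2}
\Bigl[w\Bigl(\frac{Q^2}{m_j^2}\Bigr)-w\Bigl(\frac{Q^2}{m_k^2}\Bigr)\Bigr]P(Q^2)\ .
\label{c3}
\end{align}
Eq.~(\ref{c3}) is exact in the lepton masses and in the strong coupling. Hadrons
first enter at this order, and only through the measured function $R(s)$.

The leptonic integrals are evaluated in the appendix. With
$L_{e\mu}=10.66320$ and $L_{\mu\tau}=5.6449$ they give
\beq
c^{(3)}_{e\mu}\big|_{\rm lep}=3.795\ ,\qquad
c^{(3)}_{\mu\tau}\big|_{\rm lep}=12.10\ .
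\label{c3num}
\eeq
To indicate the size of the hadronic terms, the crude model
$R=3\,\theta(s-0.25\ {\rm GeV}^2)$ gives about $-0.2$ and $-0.5$, respectively.

Eq.~(\ref{sumrule}) also determines the leptonic four-loop term from Sturm's
calculation of $\Delta\alpha$ \cite{sturm}, which assumes
$m_e\ll m_\mu\ll m_\tau$. For the four-loop graphs with both currents on the same
loop, Table~1 of \cite{sturm} gives $10^7\Delta\alpha_j=0.08100$, $0.07994$ and
$0.07505$ for $j=e,\mu,\tau$. These entries contain no terms of order $m^2/Q^2$,
so their differences already equal the limit in (\ref{sumrule}). Multiplying by
$3/a^4$ we get $10.92$ for $e\mu$ and $50.39$ for $\mu\tau$, with a rounding
error of $0.1$.

In the other four-loop graphs, three photons join a loop of $\ell_j$ to a loop of
$\ell_i$. Each $i$ contributes to $\Delta\alpha_j$ the amount \cite{sturm}
\beq
a^4\Bigl(\frac{11}{36}-\frac23\zeta(3)\Bigr)
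\ln\frac{Q^2}{\max(m_i^2,m_j^2)}+\hbox{const}\ ,
\eeq
where the constant depends only on whether $i=j$. After summing over $i$ the
constants cancel in (\ref{sumrule}). There remain
$[11/12-2\zeta(3)]L_{e\mu}=-15.86$ and $2[11/12-2\zeta(3)]L_{\mu\tau}=-16.79$.
Up to powers of the lepton mass ratios we thus have
\beq
c^{(4)}_{e\mu}\big|_{\rm lep}=-4.9\ ,\qquad
c^{(4)}_{\mu\tau}\big|_{\rm lep}=33.6\ .
\label{c4num}
\eeq

\section{Relative Electroweak Radius}

We now take $(j,k)=(\mu,\tau)$ and a polarized electron target, and write
\beq
\lim_{q\to0}\langle e|A^\alpha|e\rangle
=-\frac a3\,\eta\ \bar u\gamma^\alpha\gamma_5u\ .
\label{etadef}
\eeq
The forward neutrino current is $2k^\alpha$. For an electron of helicity $\pm$
in the center-of-mass frame,
$k_\alpha\bar u\gamma^\alpha\gamma_5u=\pm k_\alpha\bar u\gamma^\alpha u$ at any
energy, so there is no need to assume $s\gg m_e^2$. Define couplings $g_\pm$ by
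$d\sigma_\pm/d|q^2|=2G_F^2g_\pm^2/\pi$ at $q^2=0$. At tree level
$g_+=\sin^2\theta_W$ and $g_-=\sin^2\theta_W-1/2$. Eqs.~(\ref{diff}),
(\ref{universal}) and (\ref{etadef}) give
\beq
g_\pm(\nu_\mu)-g_\pm(\nu_\tau)=-\frac a6\,(\rho_{\mu\tau}\mp\eta)\ .
\label{gpm}
\eeq
The relative electroweak radius of Ref.~\cite{fs} is therefore, to all orders at
leading power,\footnote{In \cite{fs} the cross section on $e^-_R$ is first added
to that on $e^+_L$, in order to remove the $2Z$ box graphs. At leading power the
two forward cross sections are equal. The current multiplying the neutrino
bilinear in (\ref{leff}) is the sum of a vector part, odd under charge
conjugation, and an axial part, even under it. The $e^+_L$ amplitude is
therefore minus the $e^-_R$ amplitude, boxes included. The boxes survive in the
sum, but they cancel in the flavor difference, so (\ref{fsresult}) is
unaffected.}
\beq
\Delta\langle r^2\rangle_{EW}
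=\frac{G_F}{2\sqrt2\,\pi^2}\,(\rho_{\mu\tau}-\eta)\ .
\label{ew}
\eeq

By charge conjugation, a lepton loop with one axial vertex emits an even number
of photons. Through order $a^3$ exactly two photons connect it to the electron
line. The lowest-order graph is the one studied by Adler \cite{adler}. When the
photon virtuality $Q^2$ is far above all masses, it contributes
\beq
-\frac34\,a^2\int\frac{dQ^2}{Q^2}\ \bar u\gamma^\alpha\gamma_5u\ .
\label{adler}
\eeq
This is the abelian form of the two-loop anomalous dimension of the singlet
axial current \cite{kodaira}. The finite logarithm that it leaves in a
difference of two flavors is familiar for quarks \cite{cwz}. For leptons, the
two-loop graph has been considered in flavor-changing neutrino scattering
\cite{kp} and for spin-dependent forces \cite{egp}. We take the normalization
from (\ref{adler}) and determine the next order. The graph consists of three
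factors, which we treat in turn.

The first factor is the triangle. At $q=0$ it is proportional to
$\epsilon^{\alpha\beta\gamma\delta}Q_\delta$ times a function of $z=Q^2/m_j^2$.
The axial Ward identity, expanded to first order in $q$, expresses this function
as the anomaly minus the pseudoscalar mass term. Normalized to the anomaly, it
is
\beq
f(z)=1-\int_0^1\frac{dx}{1+yz}
\label{fdef}
\eeq
at one loop. An internal photon changes $f$ to $f+af_1$, where $f_1$ again
depends only on $z$. Gauge invariance in the two photons makes the vertex of third
order in small momenta, so $f_1(0)=0$. At large $z$ the mass term disappears and
the anomaly is uncorrected \cite{ab}, so $f_1(\infty)=0$. By (\ref{frullani}),
$f_1$ drops out of the flavor difference.

The second factor is the pair of photon propagators. They supply
$d^2=1+(2a/3)P(Q^2)$ to the required order.

The third factor is the spin-dependent forward Compton amplitude of the electron.
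The difference $f(Q^2/m_\mu^2)-f(Q^2/m_\tau^2)$ vanishes like $Q^2$ at small $Q$.
Up to relative corrections of order $m_e^2/m_\mu^2$ times logarithms, we may
therefore use the operator product expansion. The average over the direction of
$Q$ selects the operator $\bar e\gamma^\alpha\gamma_5e$. Its coefficient is that
of the Bjorken sum rule, $1-3a/4$ \cite{bj}. Its matrix element between on-shell
electrons at $q=0$ is $(1-a/2)\,\bar u\gamma^\alpha\gamma_5u$ \cite{sv}. Both are
the standard one-loop QCD results with $C_F\alpha_s$ replaced by $\alpha$.

Multiplying the three factors and using (\ref{frullani}) and (\ref{etadef}), we
find
\beq
\eta=\frac94\,a\Bigl(1-\frac54a\Bigr)L_{\mu\tau}
+\frac32\,a^2\int_0^\infty\frac{dQ^2}{Q^2}
\Bigl[f\Bigl(\frac{Q^2}{m_\mu^2}\Bigr)-f\Bigl(\frac{Q^2}{m_\tau^2}\Bigr)\Bigr]
P(Q^2)+O(a^3)\ .
\label{eta}
\eeq
As a check, the short-distance factor $1-3a/4$ agrees with the ratio of the
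$C_F^2$ and $C_F$ terms in the three-loop anomalous dimension of the singlet
axial current \cite{larin}. The leptonic part of the integral in (\ref{eta}) is
$99.52$ (see the appendix). Hence
\beq
\eta=\frac94\,aL_{\mu\tau}+(133.4+\eta_{\rm had})\,a^2\ ,
\eeq
where the model for $R(s)$ used above gives $\eta_{\rm had}\approx60$.

Inserting (\ref{rho}) and (\ref{eta}) into (\ref{ew}) gives the three-loop
electroweak radius,
\beq
\Delta\langle r^2\rangle_{EW}=\frac{G_F}{2\sqrt2\,\pi^2}
\Bigl[\Bigl(1-\frac{3\alpha}{2\pi}\Bigr)\ln\frac{m_\tau^2}{m_\mu^2}
-\Bigl(121.3+\eta_{\rm had}-c^{(3)}_{\mu\tau}\big|_{\rm had}\Bigr)
\frac{\alpha^2}{\pi^2}\Bigr]\ .
\label{ewfinal}
\eeq
Its two-loop correction is opposite in sign to that of the charge radius and
twice as large. For negative helicity the corresponding factor is
$1+3\alpha/\pi$. The spin average in Section~3 is thus necessary for target
independence beyond one loop.

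The term $\eta$ also affects unpolarized cross sections, through interference
with the tree-level axial coupling. Let $\bar g_{V,A}$ be the averages of
$g_-\pm g_+$ over the two flavors. From (\ref{gpm}),
\beq
\Bigl[\frac{d\sigma(\nu_\mu e)}{d|q^2|}-\frac{d\sigma(\nu_\tau e)}{d|q^2|}
\Bigr]_{q^2=0}=-\frac{aG_F^2}{3\pi}\,
(\bar g_V\,\rho_{\mu\tau}+\bar g_A\,\eta)\ .
\label{unpol}
\eeq
Although $\eta/\rho_{\mu\tau}\simeq0.0054$, the vector coupling is small:
$\bar g_V/\bar g_A\simeq0.07$ according to Table~4 of \cite{ht}. The axial term
is consequently about 7\% of (\ref{unpol}), some forty times the two-loop
correction to $\rho_{\mu\tau}$. Two-photon exchange was discarded in \cite{ht} by
Furry's theorem. That argument applies to the vector current, and hence to the
radius defined there, but it does not apply to $A^\alpha$.

\section{Sub-leading Terms}

The gauge dependence of the photon vertex stressed in \cite{fs} occurs at
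relative order $x_j=m_j^2/M_W^2$. At one loop the physical terms of this order
follow from known results, which we record in order to show the limits of
(\ref{universal}).

The graphs are those of a quark neutral current \cite{il}, with all charges and
weak isospins reversed and with the charges of the two quarks then shifted by
$1/3$. In the notation of \cite{bbl}, the gauge-independent functions that
appear are $X_0$, $Y_0$ and $Z_0+E_0/12$; the term $E_0/12$ accounts for the
shift. For small $x$,
\beq
X_0=-\frac x4(3\ln x+1)\ ,\quad Y_0=\frac x2\ ,\quad
6\Bigl(Z_0+\frac{E_0}{12}\Bigr)=-\ln x+x\Bigl(\frac32\ln x+\frac{21}4\Bigr)\ .
\eeq
Take a target with $n_T=0$ and net fermion numbers $N_u$, $N_d$, $N_e$, and
neglect quark mixing. In the spin-averaged amplitude, $Q_T\rho_{jk}$ is then
supplemented by $\delta_T(x_j)-\delta_T(x_k)$, where
\beq
\delta_T(x)=Q_T\,x\Bigl(\frac32\ln x+\frac{21}4\Bigr)
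+\frac3{2\sin^2\theta_W}\bigl[(N_d+N_e)X_0-N_uY_0\bigr]\ .
\label{power}
\eeq
For neutral matter this reproduces the $\nu_\mu$--$\nu_\tau$ refraction found by
Botella, Lim and Marciano \cite{blm}. Since (\ref{power}) does not vanish for
$Q_T=0$, eq.~(\ref{universal}) has no target-independent extension beyond
leading power. For an isoscalar nucleus the correction is $-0.8\%$ of
$\rho_{\mu\tau}$ and $-3\times10^{-5}$ of $\rho_{e\mu}$.

For a positive-helicity electron only the first term of (\ref{power}) is present.
It adds $0.0030$ to the bracket in (\ref{ewfinal}), which becomes $5.627$. The
result is
\beq
\Delta\langle r^2\rangle_{EW}\simeq9.155\times10^{-34}\ {\rm cm}^2\ ,
\eeq
compared with $9.184\times10^{-34}\ {\rm cm}^2$ from (\ref{fsresult}) and
$9.200\times10^{-34}\ {\rm cm}^2$ for the charge radius (\ref{radius}).

\section{Discussion and Conclusion}

At leading power, the spin-averaged flavor difference of forward neutrino
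amplitudes is fixed to all orders by the lepton numbers and the electric charge
of the target. The coefficient of the charge is a gauge-independent relative
charge radius, given by (\ref{rho})--(\ref{c4num}). The relative electroweak
radius of \cite{fs} agrees with it at one loop and differs from it in higher
orders by the anomaly term (\ref{eta}). Our argument concerns flavor differences
only and assigns no radius to a single neutrino.

The argument uses the electroweak theory only through the $U(3)$ symmetry behind
(\ref{leff}). It therefore holds for any heavy sector with this symmetry, if
$G_F$ is understood as the coefficient of the purely left-handed muon decay
operator. This includes the gauge sector of left-right symmetric models, where,
as noted in \cite{fs}, a right-handed target no longer eliminates the $2W$ box
graphs. Those graphs then belong to $N_\alpha$ and cancel in (\ref{diff}).

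We have not evaluated the hadronic integrals from data, nor calculated the
hadronic four-loop terms or the two-loop corrections to (\ref{power}). The three-
and four-loop terms of $\rho_{jk}$ are smaller than the power corrections and far
below present experimental sensitivity. The largest higher-order effect found
here is the axial term in (\ref{unpol}).

\section{Appendix}

Here we evaluate the leptonic parts of the integrals in (\ref{c3}) and
(\ref{eta}). Define
\beq
\Phi(r)=\int_0^\infty\frac{dz}z\,[1-w(z)]\,p(z/r^2)\ ,\qquad
\Psi(r)=\int_0^\infty\frac{dz}z\,[1-f(z)]\,p(z/r^2)\ .
\eeq
The two integrals are then $\sum_i[\Phi(m_i/m_k)-\Phi(m_i/m_j)]$ and
$\sum_i[\Psi(m_i/m_\tau)-\Psi(m_i/m_\mu)]$. The values at $r=1$ cancel in these
sums.

Let $\tilde\phi(u)=\int_0^\infty dz\,z^{-u-1}\phi(z)$, continued analytically
from $0<{\rm Re}\,u<1/2$. Direct differentiation of (\ref{fdef}) shows that
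$h=[1-(z\,d/dz)^2]f$. The transforms reduce to beta functions:
\begin{align}
\tilde f&=\frac{\pi}{\sin\pi u}\,\frac{\Gamma(1+u)^2}{\Gamma(2+2u)}\ ,&
\tilde g&=\frac{2\,\Gamma(u)\,\Gamma(1-2u)}{(2-u)\,\Gamma(1-u)}\ ,\nonumber\\
\tilde p&=\frac{6\pi}{u\sin\pi u}\,\frac{\Gamma(2+u)^2}{\Gamma(4+2u)}\ ,&
\tilde w&=2\tilde g-(1-u^2)\tilde f\ .
\end{align}
Parseval's formula gives
\beq
\Phi(r)=-\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}du\
\tilde p(u)\,\tilde w(-u)\,r^{-2u}\ ,\qquad 0<c<1\ ,
\eeq
and the same for $\Psi$ with $\tilde f$ in place of $\tilde w$. Near $u=0$,
up to terms of order $u^3$,
\beq
u\tilde w=1+3u+\Bigl(\frac{2\pi^2}3-\frac52\Bigr)u^2\ ,\quad
u\tilde f=1-2u+4u^2\ ,\quad
u^2\tilde p=1-\frac53u+\frac{28}9u^2\ .
\eeq

For $r<1$ we close the contour to the left. With $\lambda=\ln(1/r^2)$, the poles
at $u=0,-\frac12,-1,-\frac32$ give
\begin{align}
\Phi&=\frac{\lambda^2}2-\frac{14}3\lambda+\frac{2\pi^2}3+\frac{101}{18}
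-2\pi^2r+14r^2-2\pi^2r^3+O(r^4\lambda^2)\ ,\label{phismall}\\
\Psi&=\frac{\lambda^2}2+\frac\lambda3+\frac{34}9
-r^2\Bigl(\lambda+\frac23\Bigr)+O(r^4\lambda^2)\ .
\end{align}
For $r>1$ we close it to the right. The pole at $u=1$ gives
\begin{align}
\Phi&=-\frac4{15r^2}\Bigl(\ln r^2+\frac{12}5\Bigr)+O(r^{-4}\ln^2r)\ ,\\
\Psi&=\frac1{5r^2}\Bigl[\Bigl(\ln r^2+\frac{77}{30}\Bigr)^2
+\frac{3919}{900}\Bigr]+O(r^{-4}\ln^2r)\ .
\end{align}

By (\ref{sumrule}), the terms of (\ref{phismall}) that survive as $r\to0$ must
equal $3(\Pi^{(2)}_l-\Pi^{(2)}_h)$, where $\Pi^{(2)}_{l,h}$ are the three-loop
functions with a light and a heavy inner lepton in eqs.~(8) and (10) of
\cite{stein}. They do, including the constant. This is an independent check of
the kernel $w$.

The values needed in the text are
\begin{center}
\begin{tabular}{c|ccccc}
$r$ & $m_e/m_\tau$ & $m_e/m_\mu$ & $m_\mu/m_\tau$ & $m_\tau/m_\mu$ & $m_\mu/m_e$\\
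\hline
$\Phi$ & $69.057$ & $19.186$ & $0.652$ & $-0.008$ & $-0.0001$\\
$\Psi$ & $142.190$ & $64.184$ & $21.569$ & $0.051$ &
\end{tabular}
\end{center}
and $\Phi(m_\tau/m_e)$ is negligible.

\end{document}
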